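\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xcolor}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\FAb}{\mathsf{FAb}}
\newcommand{\Qu}{\mathsf{Q}}
\newcommand{\TAEXP}{\mathbf{2AEXP_{pol}}}
\newcommand{\SEXP}[1]{\Sigma_{#1}^{\mathbf{EXP}}}
\newcommand{\SP}{\Sigma_2^{\mathbf{P}}}
\newcommand{\NEXP}{\mathbf{NEXP}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\Code}{\mathit{Code}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\In}{\mathit{In}}
\newcommand{\new}[1]{[\textcolor{red}{#1}]}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\setof}{set}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
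\newtheorem{property}[proposition]{Property}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\title{On the Complexity of the First-Order Theory of Abelian Groups\\
and of Its Quantifier Alternation Fragments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine the complexity of the first-order theory of abelian groups.
Szmielew proved this theory decidable in 1955, and Lo placed it in doubly exponential space in 1988.
To our knowledge, its exact complexity has remained open, both for arbitrary sentences and for sentences with a fixed positive number of quantifier alternations.
We show that the theories of all abelian groups and of finite abelian groups are complete for $\TAEXP$, the class of problems solvable in doubly exponential alternating time with polynomially many alternations.
We also classify satisfiability at every level of the quantifier alternation hierarchy.
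For $k\geq 2$ and for both classes of groups, satisfiability of $\Pi_k$ sentences and of $\Sigma_{k+1}$ sentences is complete for the $k$-th level $\SEXP{k}$ of the weak exponential hierarchy.
For $\Sigma_2$ sentences, it is $\SP$-complete over all abelian groups, but $\NEXP$-complete over finite ones.
\end{abstract}

\section{Introduction}\label{sec:intro}

A decision procedure for a first-order theory tells whether a given sentence holds in all structures of a class. Many classical theories of algebra and arithmetic have one. Since the work of Fischer and Rabin~\cite{FR74} and of Ferrante and Rackoff~\cite{FR79}, the resources that such procedures need have been studied systematically. Berman~\cite{Ber80} observed that exact answers often call for alternating Turing machines in which both the running time and the number of alternations are bounded.

In this paper, we consider \emph{abelian groups}. Their theory was proved decidable by Szmielew~\cite{Szm55}, whose classification of abelian groups up to elementary equivalence (see also~\cite{EF72}) is the prototype for the model theory of modules~\cite{Pre88}. We phrase the results in terms of \emph{satisfiability}: given a sentence, does it hold in some abelian group, or in some finite one? A sentence belongs to the theory of a class exactly when its negation is unsatisfiable over that class.

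The known bounds date from the 1970s and 1980s. Fischer and Rabin~\cite{FR74} gave an exponential lower bound on nondeterministic time for every class of groups with elements of arbitrarily large order, and a doubly exponential one for finite abelian groups also goes back to them. Rackoff~\cite{Rac74} decided the theory of finite abelian groups in triply exponential space. Lo~\cite{Lo88} improved this to doubly exponential space, and obtained the same bound for all abelian groups. We know of no completeness result for either theory, and of no better upper bound when the number of alternations is a fixed positive number. (Evaluating a sentence in a \emph{given} finite abelian group is a different problem, studied in~\cite{BM15}.) Table~\ref{tab:overview} gives an overview, with the new results in red and in brackets. Its last two rows are folklore.

For the single group $\Z$, much more is known. Presburger arithmetic is complete for $\TAEXP$, that is, for doubly exponential alternating time with polynomially many alternations~\cite{Ber80}. Chistikov, Haase, Hadizadeh, and Mansutti~\cite{CHHM22} showed that this remains true without the order. Bounding the alternations saves one exponential (see~\cite{Fur82}), and Haase~\cite{Haa14} proved that the $\Sigma_{k+1}$ fragment of Presburger arithmetic is $\SEXP{k}$-complete. Our problem differs in that the group is not fixed. An algorithm must search through groups with arbitrary torsion and divisibility, and a reduction must be sound in all of them.

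We prove that the theories of abelian groups and of finite abelian groups are $\TAEXP$-complete, and hence polynomial-time equivalent to Presburger arithmetic. We also determine the complexity of every alternation fragment. For $k\geq 2$, satisfiability of $\Pi_k$ and of $\Sigma_{k+1}$ sentences is $\SEXP{k}$-complete, which lowers Lo's bound on these fragments by more than the step from doubly to singly exponential space alone would give: they lie in fixed levels of the weak exponential hierarchy. The classifications for the two classes of groups differ only at $\Sigma_2$.

\begin{table}[t]
\centering
\caption{Complexity of satisfiability over abelian groups.}\label{tab:overview}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
Sentences & All abelian groups & Finite abelian groups\\
\hline\hline
Arbitrary & $\in\mathbf{2EXPSPACE}$ & $\in\mathbf{2EXPSPACE}$\\
 & \new{$\TAEXP$-complete} & \new{$\TAEXP$-complete}\\
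\hline
$\Pi_k$, $\Sigma_{k+1}$ $(k\geq 2)$ & \new{$\SEXP{k}$-complete} & \new{$\SEXP{k}$-complete}\\
\hline
$\Sigma_2$ & \new{$\SP$-complete} & \new{$\NEXP$-complete}\\
\hline
$\Sigma_1$ & $\NP$-complete & $\NP$-complete\\
\hline
$\Pi_1$ & $\in\mathbf{P}$ & $\in\mathbf{P}$\\
\hline
\end{tabular}
\end{table}

The upper bounds rest on a \emph{small-model property}. Its overall plan is that of Rackoff and Lo: analyse the indecomposable factors by a back-and-forth argument, and combine them by counting in the manner of Feferman and Vaught~\cite{FV59}. The main new ingredient is an extension lemma that handles a whole block of quantifiers at once, uniformly in the factor, and multiplies the bit length of the relevant coefficients only by a linear function of the number of variables. For the lower bounds, we encode sets by primes, a device familiar from Presburger arithmetic~\cite{Haa14}, and we use the short formulas for multiplication of~\cite{FR74}. The choice of the group simulates one additional quantifier over sets.

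Section~\ref{sec:prelim} fixes notation and recalls Szmielew's theorem. Section~\ref{sec:small} establishes the small-model property. The upper bounds of Table~\ref{tab:overview} are proved in Section~\ref{sec:upper}, and the matching lower bounds in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

For integers $i\leq j$, we write $[i,j]$ for $\{i,\ldots,j\}$. All groups are abelian and written additively. For a group $G$ and an integer $d$, we let $dG=\{dx\mid x\in G\}$ and $G[d]=\{x\in G\mid dx=0\}$. The classes of all groups and of all finite groups are denoted by $\Ab$ and $\FAb$.

\subsection{Abelian groups and their components}

\begin{definition}[Component]
A \emph{component} is either $\Rat$ or, for a prime $p$, a group of one of three \emph{kinds}:
a \emph{cyclic} group $\Z/p^j$ with $j\geq 1$;
the \emph{local} group $\Z_{(p)}$ of rationals with denominator prime to $p$;
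the \emph{Pr\"ufer} group $\Z(p^\infty)$.
Its \emph{parameter} is $p^j$ in the cyclic case, and $p$ in the local and Pr\"ufer cases.
\end{definition}

We regard $\Z(p^\infty)$ as the $p$-primary part of $\Rat/\Z$, and $\Z/p^j$ as its subgroup generated by $1/p^j$. Thus the elements of a component $C$ are written as fractions. For $d\neq 0$, the group $C[d]$ has order at most $|d|$, and we regard it as a subgroup of $\Rat/\Z$ (the trivial one if $C$ is torsion-free).

Every finite group is a finite product of cyclic components. For arbitrary groups we use the following result.

\begin{theorem}[Szmielew~\cite{Szm55}]\label{thm:szmielew}
Every abelian group is elementarily equivalent to a direct product of a possibly infinite family of components.
\end{theorem}

The theorem is usually stated for direct sums~\cite[Appendix~A.2]{Hod93}. The two versions are equivalent, because the direct sum and the direct product of any family of modules are elementarily equivalent~\cite[Chapter~2]{Pre88}.

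\subsection{First-order sentences and alternating complexity classes}

A \emph{form} is an expression $c_1x_1+\cdots+c_sx_s$ with integer coefficients. It is a \emph{$B$-form} if $|c_i|\leq B$ for all $i$. Formulas are built from atoms $f=0$, where $f$ is a form, by $\neg,\wedge,\vee,\rightarrow$ and quantifiers. The \emph{size} of a formula is its length, with coefficients written in binary. Our reductions use only coefficients bounded by a constant, so all results also hold for the plain signature $\{+,0\}$.

A sentence is in $\Sigma_k$ (resp., $\Pi_k$) if it is prenex and its prefix consists of $k$ alternating, possibly empty, blocks of quantifiers, the first being existential (resp., universal). Every sentence can be made prenex in polynomial time.

A \emph{phase} of a computation of an alternating Turing machine (ATM)~\cite{CKS81} is a maximal sequence of consecutive existential, or of consecutive universal, steps. The class $\SEXP{k}$ consists of the problems decided in time $2^{n^{O(1)}}$ with at most $k$ phases, the first being existential. In particular, $\SEXP{1}=\NEXP$. The class $\TAEXP$ consists of the problems decided in time $2^{2^{n^{O(1)}}}$ with $n^{O(1)}$ phases. It is closed under complement. Hardness always refers to polynomial-time many-one reductions.

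\section{Small-model property for abelian groups}\label{sec:small}

In this section, we prove that a satisfiable sentence of size $n$ with $k$ quantifier blocks holds in a product of $2^{n^{O(k)}}$ components with parameters at most $2^{n^{O(k)}}$. We attach to each tuple in a component a finite \emph{summary}, show that a sufficiently fine summary determines the coarser summaries of all extensions of the tuple, and then count summaries along a product.

We begin with two facts of linear algebra. Fix a bound $N\geq 3$ on the total number of variables. A \emph{scale} is an integer $B\geq N$. Given a scale $B$, put
\[
D=B^{2N}\qquad\text{and}\qquad B^{+}=D^4=B^{8N}.
\]
There are at most $(2B+1)^N\leq D$ different $B$-forms. A determinant of order at most $N$ with entries in $[-B,B]$ has absolute value at most $N!\,B^N\leq D$.

Split the variables into $\bar x$ and $\bar y=(y_1,\ldots,y_m)$, and write $f_y\in\Z^m$ for the vector of coefficients of $\bar y$ in a form $f$. Let $R$ be a set of $B$-forms, and let $r$ be the dimension of the rational span of $\{g_y\mid g\in R\}$. A $B$-form $f$ is \emph{dependent} (on $R$) if $f_y$ lies in this span, and \emph{free} otherwise. A \emph{pivot} of $R$ consists of forms $g_1,\ldots,g_r\in R$ and $r$ variables among $\bar y$ such that the corresponding $r\times r$ matrix $U$ of coefficients has determinant $\Delta\neq 0$. For $r=0$ we set $\Delta=1$.

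\begin{lemma}\label{lem:elim}
For every pivot of $R$ and every dependent form $f$, we have
\[
\Delta f=\lambda_1g_1+\cdots+\lambda_rg_r+f^*,
\]
where $\lambda_i$ is the determinant obtained from $U$ by replacing the row of $g_i$ with that of $f$, and $f^*$ is a $D$-form in the variables $\bar x$ alone.
\end{lemma}
\begin{proof}
By Cramer's rule, $f^*=\Delta f-\sum_i\lambda_ig_i$ has coefficient $0$ at the pivot variables. The vector $f^*_y$ lies in the span of the $(g_i)_y$, on which the projection to the pivot coordinates is injective. Hence $f^*_y=0$. The coefficient in $f^*$ of a variable of $\bar x$ is, up to sign, a determinant of order $r+1\leq N$ with entries in $[-B,B]$.
\end{proof}

\begin{lemma}\label{lem:generic}
There is $\kappa\in\Z^m$, with entries of absolute value at most $ND^2$, such that:
\begin{enumerate}
\item $f_y\cdot\kappa=0$ for every dependent form $f$;
\item if $\bar a,\bar c$ are tuples in a group $H$, $q\in[1,B]$, and $C$ is a subgroup of $H$ with $|C[d]|\leq d$ for all $d\geq 1$, then, for all but at most $B^+$ elements $z\in C$, no free form takes a value in $H[q]$ at $(\bar a,\bar c+q\kappa z)$.
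\end{enumerate}
\end{lemma}
\begin{proof}
By Cramer's rule, the orthogonal complement of $\{g_y\mid g\in R\}$ in $\Rat^m$ has a basis of integer vectors with entries in $[-D,D]$. Consider their combinations with coefficients in $[0,D]$. If $f$ is free, then $f_y$ is not orthogonal to some basis vector, so it is orthogonal to at most a fraction $1/(D+1)$ of the combinations. There are at most $D$ free forms, so some combination $\kappa$ satisfies $f_y\cdot\kappa\neq 0$ for all of them. Item~1 is clear.

For a free form $f$, the integer $d=q^2(f_y\cdot\kappa)$ satisfies $0<|d|\leq B^5D^2$, and
$q\,f(\bar a,\bar c+q\kappa z)=q\,f(\bar a,\bar c)+dz$.
This vanishes for at most $|d|$ elements $z\in C$. Altogether, at most $B^5D^3\leq B^+$ elements are excluded.
\end{proof}

We now turn to components. For a component $C$ with prime $p$, let $q_B(C)$ be the largest power of $p$ that is at most $B$, and let $q_B(\Rat)=1$. Thus $q_B(C)=1$ iff $C=\Rat$ or $p>B$. The following is immediate.

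\begin{property}\label{prop:units}
Let $q=q_B(C)$ and $0<|d|\leq B$. Multiplication by $d/\gcd(d,q)$ is a bijection of $C$. Hence $C[d]\subseteq C[q]$ and $qC\subseteq dC$.
\end{property}

We call $C$ \emph{$B$-large} if $|C|>B^2$. For such a component and $q=q_B(C)$, we define the \emph{residue map} $\rho_q\colon C\to\Z/q\Z$. It is the zero map if $q=1$ or $C=\Z(p^\infty)$. Otherwise, it is reduction modulo $q$ on $\Z_{(p)}$, and it is $u/p^j\mapsto u\bmod q$ on $\Z/p^j$. In all cases $\rho_q$ is a homomorphism with kernel $qC$. Since $|C|>q^2$, it vanishes on $C[q]$.

The \emph{$B$-shape} of a $B$-large component is the symbol $*$ if $q=1$, and otherwise the pair consisting of its prime and its kind. The $B$-shape determines $q$, the subgroup $C[q]$ of $\Rat/\Z$, and the image of $\rho_q$.

\begin{definition}[Summary]\label{def:summary}
Let $\bar a$ be a tuple of at most $N$ elements of a component $C$, and let $q=q_B(C)$. If $C$ is not $B$-large, the \emph{$B$-summary} of $(C,\bar a)$ is the pair $(C,\bar a)$ itself. Otherwise, it consists of:
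\begin{itemize}
\item the $B$-shape of $C$;
\item the tuple of residues $\rho_q(\bar a)$;
\item the partial map $f\mapsto f(\bar a)$, defined on the $B$-forms $f$ with $f(\bar a)\in C[q]$.
\end{itemize}
\end{definition}

The $B$-summary tells which $B$-forms vanish at $\bar a$. It also determines the summaries of $\bar a$ and of its initial subtuples at all scales up to $B$. The next lemma is the core of the upper bounds.

\begin{lemma}[Extension]\label{lem:ext}
Suppose that $(C,\bar a)$ and $(C',\bar a')$ have the same $B^+$-summary, and that $|\bar a|+m\leq N$. For every $\bar b\in C^m$, there is $\bar b'\in C'^m$ such that $(C,\bar a\bar b)$ and $(C',\bar a'\bar b')$ have the same $B$-summary.
\end{lemma}
\begin{proof}
If $C$ is not $B^+$-large, the two pairs coincide and we take $\bar b'=\bar b$. So let both components be $B^+$-large. They have the same $B$-shape, and share the numbers $q=q_B(C)$ and $\hat q=q_{B^+}(C)$, where $q$ divides $\hat q$.

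Let $R_0$ be the set of $B$-forms $f$ with $f(\bar a,\bar b)\in C[q]$. Fix a pivot of $R_0$, with forms $g_1,\ldots,g_r$ and determinant $\Delta_0$. Let $R_1$ be the set of $B$-forms $f$ that are dependent on $R_0$ and satisfy $f(\bar a,\bar b)\in C[q\Delta_0]$. Then $R_0\subseteq R_1$, and the two sets have the same dependent forms. For $f\in R_1$, put $\tau_f=f(\bar a,\bar b)$. Since $|q\Delta_0|\leq B^+$, Property~\ref{prop:units} gives $\tau_f\in C[\hat q]=C'[\hat q]$.

\smallskip\noindent\emph{Step 1: solving the equations of a pivot.}
Choose a pivot of $R_1$, with forms $h_1,\ldots,h_r$, matrix $U$, and determinant $\Delta$, for which $\delta=\gcd(\Delta,\hat q)$ is least. As $\hat q$ is $1$ or a prime power, $\delta$ divides the determinant of every pivot of $R_1$.

Take $\bar c_0\in C'^m$ with $\rho_{\hat q}(\bar c_0)=\rho_{\hat q}(\bar b)$, and put $\varepsilon_i=h_i(\bar a',\bar c_0)-\tau_{h_i}$. The tuples $\bar a'\bar c_0$ and $\bar a\bar b$ have the same residues, and $\tau_{h_i}$ has residue $0$ in both components. Hence $\varepsilon_i\in\hat qC'$. By Property~\ref{prop:units}, $\varepsilon_i=q\Delta w_i$ for some $w_i\in C'$. Let $\bar c$ be obtained from $\bar c_0$ by subtracting $q\adj(U)\bar w$ from the pivot coordinates. Since $U\adj(U)=\Delta I$, we get
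\[
h_i(\bar a',\bar c)=\tau_{h_i}\quad(1\leq i\leq r)\qquad\text{and}\qquad\rho_q(\bar c)=\rho_q(\bar b).
\]

\smallskip\noindent\emph{Step 2: $f(\bar a',\bar c)=\tau_f$ for every $f\in R_1$.}
Write $\Delta f=\sum_i\lambda_ih_i+f^*$ as in Lemma~\ref{lem:elim}. Each $\lambda_i$ is $0$ or the determinant of a pivot of $R_1$, so it is divisible by $\delta$. We obtain an identity between forms with integer coefficients:
\[
(\Delta/\delta)f=\sum_i(\lambda_i/\delta)h_i+f^*/\delta .
\]
Evaluating it at $(\bar a,\bar b)$ shows that $(f^*/\delta)(\bar a)\in C[\hat q]$. As the $B^+$-summaries agree, $f^*/\delta$ has the same value at $\bar a'$. Evaluating the identity at $(\bar a',\bar c)$ now gives $(\Delta/\delta)f(\bar a',\bar c)=(\Delta/\delta)\tau_f$. By Property~\ref{prop:units}, the factor $\Delta/\delta$ can be cancelled.

\smallskip\noindent\emph{Step 3: avoiding all other relations.}
Since $|C'|>B^+$, Lemma~\ref{lem:generic} provides $\bar b'=\bar c+q\kappa z$ such that no free form takes a value in $C'[q]$ at $(\bar a',\bar b')$. Passing from $\bar c$ to $\bar b'$ changes neither the residues modulo $q$ nor the values of dependent forms. So $\rho_q(\bar a'\bar b')=\rho_q(\bar a\bar b)$, and $f(\bar a',\bar b')=\tau_f$ for all $f\in R_1$, in particular for all $f\in R_0$.

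It remains to show that every $B$-form $f$ with $f(\bar a',\bar b')\in C'[q]$ lies in $R_0$. Such a form is dependent, so Lemma~\ref{lem:elim}, now applied to the pivot of $R_0$, gives $\Delta_0f=\sum_i\lambda_ig_i+f^*$. At $(\bar a',\bar b')$, the forms $f$ and $g_i$ take values in $C'[q]$. Hence $f^*(\bar a')\in C'[q]$, and therefore $f^*(\bar a)\in C[q]$. Evaluating at $(\bar a,\bar b)$ yields $\Delta_0f(\bar a,\bar b)\in C[q]$, that is, $f\in R_1$. But then $f(\bar a,\bar b)=\tau_f=f(\bar a',\bar b')$, which is annihilated by $q$.
\end{proof}

The same construction shows that summaries have short witnesses. Call a pair $(C,\bar a)$ \emph{$K$-bounded} if $C\neq\Rat$, the parameter of $C$ is at most $K$, and the entries of $\bar a$ can be written as fractions whose numerators and denominators lie in $[-K,K]$.

\begin{lemma}\label{lem:witness}
For every pair $(C,\bar b)$ with $|\bar b|\leq N$, there is a $(B^+)^3$-bounded pair $(C',\bar b')$ with the same $B$-summary, such that $C'$ is finite if $C$ is finite.
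\end{lemma}
\begin{proof}
Write $P=B^+$. If $C$ is not $P$-large, the pair $(C,\bar b)$ itself will do. Otherwise, choose a $P$-large component $C'$ of the same $P$-shape, as follows. For the shape $*$, take $\Z/p'$ with a prime $P^2<p'\leq 2P^2$. For a cyclic shape with prime $p\leq P$, take $\Z/p^j$ with $P^2<p^j\leq P^3$. For the other shapes, take $C'=C$; here too $p\leq P$. Apply Lemma~\ref{lem:ext} with $\bar a$ empty. If $C'$ is finite, we are done. In the two remaining cases, we specify the choices made in its proof.

If $C'=\Z_{(p)}$, take the entries of $\bar c_0$ and the element $z$ among the integers in $[0,P]$. All $\tau_f$ are $0$, so the $\varepsilon_i$ are integers with $|\varepsilon_i|\leq NBP$. As $\Delta q\adj(U)\bar w=\adj(U)\bar\varepsilon$, the entries of $\Delta\bar b'$ are integers of absolute value at most
$DP+N^2BDP+NBD^3P\leq 3P^2\leq P^3$.

If $C'=\Z(p^\infty)$, take $\bar c_0=\bar 0$, and take $z$ in a subgroup whose order lies in $[P+1,P^2]$. Each $w_i$ is annihilated by $\hat qq\Delta$, so it has order at most $P^2$. The subgroups of $C'$ form a chain, so all entries of $\bar b'$ have order at most $P^2$.
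\end{proof}

We pass from components to products. Fix a sentence
\[
\varphi=\Qu_1\bar x_1\cdots\Qu_k\bar x_k\,\psi
\]
of size $n\geq 3$, where $k\geq 1$ and $\psi$ is quantifier-free. Take $N=n$, and define scales by $B_k=2^n$ and $B_{i-1}=B_i^+$. Thus $B_0=2^{n(8n)^k}$. Put $K=(B_0^+)^3$ and $S=K^{5n}$. Both numbers are $2^{n^{O(k)}}$.

A tuple of \emph{level} $i\in[0,k]$ is a tuple of values for $\bar x_1,\ldots,\bar x_i$. In a component, its \emph{summary} is its $B_i$-summary. Let $\mathcal S_i$ be the set of all summaries of level $i$. By Lemma~\ref{lem:witness}, each of them comes from a $K$-bounded pair, so $|\mathcal S_i|\leq 3K(2K+1)^{2n}\leq S$. We call $\sigma'\in\mathcal S_{i+1}$ a \emph{successor} of $\sigma\in\mathcal S_i$ if, in some component, a tuple with summary $\sigma$ extends to a tuple with summary $\sigma'$. Lemma~\ref{lem:ext} now reads as follows.

\begin{property}\label{prop:succ}
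If $(C,\bar a)$ has summary $\sigma\in\mathcal S_i$ with $i<k$, then the summaries of its extensions to level $i+1$ are exactly the successors of $\sigma$.
\end{property}

\begin{definition}[Census]
Let $t_i=S^{k-i}$, and let $\bar a$ be a tuple of level $i$ in a product $G=\prod_{\lambda\in I}C_\lambda$ of components. For $\sigma\in\mathcal S_i$, let $I_\sigma$ be the set of $\lambda\in I$ such that $(C_\lambda,\bar a(\lambda))$ has summary $\sigma$. The \emph{census} of $(G,\bar a)$ is the map $\sigma\mapsto\min(|I_\sigma|,t_i)$.
\end{definition}

\begin{proposition}\label{prop:census}
If tuples $\bar a$ in $G$ and $\bar a'$ in $G'$, both of level $i$, have the same census, then they agree on the formula $\Qu_{i+1}\bar x_{i+1}\cdots\Qu_k\bar x_k\,\psi$.
\end{proposition}
\begin{proof}
We argue by downward induction on $i$. An atom holds in a product iff it holds in every coordinate, and the atoms of $\psi$ are given by $B_k$-forms. So, for $i=k$, the census determines the truth value of $\psi$.

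Let $i<k$. By symmetry and the inductive hypothesis, it suffices to find, for each extension $\bar a\bar b$, an extension $\bar a'\bar b'$ with the same census. Fix $\sigma\in\mathcal S_i$, and let $I_\sigma$ and $I'_\sigma$ be its index sets in $G$ and $G'$. The tuple $\bar a\bar b$ colours $I_\sigma$ by successors of $\sigma$, using at most $S$ colours. We colour $I'_\sigma$ so that each colour occurs equally often in the two sets, or at least $t_{i+1}$ times in both.

If $|I_\sigma|<t_i$, the sets have the same size and we copy the colouring. Otherwise, both have at least $St_{i+1}$ elements. To each colour occurring $c$ times in $I_\sigma$, we allot $\min(c,t_{i+1})$ elements of $I'_\sigma$. Some colour occurs at least $t_{i+1}$ times in $I_\sigma$, and it receives all remaining elements.

By Property~\ref{prop:succ}, we can choose each coordinate of $\bar b'$ so as to realize its colour. Summing over $\sigma$, we see that the two extensions have the same census.
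\end{proof}

\begin{theorem}[Small-model property]\label{thm:small}
If $\varphi$ has a model, then it holds in a product of at most $S^{k+1}=2^{n^{O(k)}}$ components, each different from $\Rat$ and with parameter at most $K=2^{n^{O(k)}}$. If $\varphi$ has a finite model, these components can be taken finite.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:szmielew}, we may assume that the model is a product of components, which are finite if the model is. For each $\sigma\in\mathcal S_0$, keep $\min(|I_\sigma|,t_0)$ of the factors with summary $\sigma$, and replace each of them as in Lemma~\ref{lem:witness}. At most $St_0$ factors remain, and the census of the empty tuple is unchanged. Proposition~\ref{prop:census} gives the claim.
\end{proof}

\section{$\TAEXP$- and $\SEXP{k}$-membership of satisfiability}\label{sec:upper}

We now turn the small-model property into an alternating algorithm. It spends one phase on guessing the group, and saves one by evaluating the innermost block deterministically.

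\begin{theorem}\label{thm:upper}
Over both $\Ab$ and $\FAb$, satisfiability is in $\TAEXP$. For each $k\geq 1$, its restrictions to $\Pi_k$ sentences and to $\Sigma_{k+1}$ sentences are in $\SEXP{k}$.
\end{theorem}

We keep the notation of Section~\ref{sec:small}. For $\sigma\in\mathcal S_k$, let $\At(\sigma)$ be the set of atoms of $\psi$ that hold at the tuples with summary $\sigma$. A set $Z$ of atoms \emph{satisfies} $\psi$ if $\psi$ is true when exactly the atoms in $Z$ are true. The procedure $\mathit{sat}$ is shown in Figure~\ref{fig:sat}.

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.94\linewidth}
$\mathit{sat}(\varphi)$\quad[\emph{$\varphi=\Qu_1\bar x_1\cdots\Qu_k\bar x_k\,\psi$}]

\hrulefill

compute $\mathcal S_0,\ldots,\mathcal S_k$ and the successor relation;\\
\texttt{existentially choose} components $C_1,\ldots,C_\nu$, where $0\leq\nu\leq S^{k+1}$, with\\
\hspace*{2em}parameters at most $K$ (only finite components in the case of $\FAb$);\\
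let $\sigma_\lambda\in\mathcal S_0$ be the summary of the empty tuple in $C_\lambda$, for each $\lambda$;\\
\texttt{for} $i=1,\ldots,k-1$ \texttt{do}\\
\hspace*{2em}replace each $\sigma_\lambda$ by one of its successors,\\
\hspace*{2em}chosen \texttt{existentially} if $\Qu_i=\exists$, and \texttt{universally} if $\Qu_i=\forall$;\\
$\mathcal Z\leftarrow\{\text{the set of all atoms of }\psi\}$;\\
\texttt{for} $\lambda=1,\ldots,\nu$ \texttt{do}\\
\hspace*{2em}$\mathcal Z\leftarrow\{Z\cap\At(\sigma)\mid Z\in\mathcal Z,\ \sigma\text{ a successor of }\sigma_\lambda\}$;\\
\texttt{case} $\Qu_k=\exists$: \emph{accept} iff some $Z\in\mathcal Z$ satisfies $\psi$;\\
\texttt{case} $\Qu_k=\forall$: \emph{accept} iff every $Z\in\mathcal Z$ satisfies $\psi$.
\end{minipage}}
\caption{Procedure $\mathit{sat}$}\label{fig:sat}
\end{figure}

\begin{proposition}\label{prop:sat}
The procedure $\mathit{sat}$ decides satisfiability in time $2^{n^{O(k)}}$, and its choices follow the pattern $\exists,\Qu_1,\ldots,\Qu_{k-1}$.
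\end{proposition}
\begin{proof}
Let $G=C_1\times\cdots\times C_\nu$ be the guessed group, and call the list of summaries of the coordinates of a tuple its \emph{profile}. By Property~\ref{prop:succ}, the profiles of the extensions of a tuple are exactly the lists obtained by choosing a successor at each position of its profile. An atom holds in $G$ iff it holds in every coordinate. So, for any tuple of level $k-1$ with the profile reached by the first loop, the second loop computes the family of the sets of true atoms of its extensions. By downward induction on the level, the computation after the initial guess accepts iff $G\models\varphi$. Correctness now follows from Theorem~\ref{thm:small}.

The sets $\mathcal S_i$ are computed by listing the $K$-bounded pairs and evaluating all $B_i$-forms at each of them. The same list yields the successor relation. Indeed, if $(C,\bar a\bar b)$ witnesses that $\sigma'\in\mathcal S_{i+1}$ is a successor of $\sigma\in\mathcal S_i$, then its $B_i$-summary determines both $\sigma$ and $\sigma'$, and by Lemma~\ref{lem:witness} some $K$-bounded pair has this $B_i$-summary. Finally, $|\mathcal Z|\leq 2^n$ throughout. Hence the running time is polynomial in $S^{k+1}$.
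\end{proof}

Theorem~\ref{thm:upper} follows. A $\Pi_k$ sentence gives $k$ phases. So does a $\Sigma_{k+1}$ sentence, since the guess of the group merges with the first block. An arbitrary prenex sentence has at most $n$ nonempty blocks, which gives time $2^{2^{O(n\log n)}}$ and at most $n$ phases.

At the bottom of the hierarchy, there are better bounds. A $\Pi_1$ sentence is preserved under subgroups, so it is satisfiable iff it holds in the trivial group, which can be tested in polynomial time. For a $\Sigma_1$ sentence, take a witness in a product of components, and keep, for each false atom, one coordinate in which it fails. By Lemma~\ref{lem:witness} with $B=2^n$, these at most $n$ coordinates can be replaced by pairs of polynomial bit length. Hence satisfiability is in $\NP$ over both classes. The remaining case is the following.

\begin{proposition}\label{prop:sigma2}
Satisfiability of $\Sigma_2$ sentences over $\Ab$ is in $\SP$.
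\end{proposition}
\begin{proof}
Let $\varphi=\exists\bar x\,\forall\bar y\,\psi$ have size $n$, with $|\bar x|=s$ and $|\bar y|=m$. Put $N=n$ and $B=2^n$. We claim that, if $\varphi$ is satisfiable, there is a subgroup $\Lambda_1$ of $\Z^s$, generated by at most $s$ vectors with entries in $[-sB^+,sB^+]$, such that
\begin{equation}\label{eq:H}
H=\Z^s/\Lambda_1\ \models\ \forall\bar y\,\psi(\bar e,\bar y),
\end{equation}
where $\bar e$ lists the images of the unit vectors.

Suppose that $G\models\forall\bar y\,\psi(\bar a,\bar y)$. Passing to the subgroup generated by $\bar a$, we may assume that $G=\Z^s/\Lambda$ and that $\bar a$ lists the images of the unit vectors. Let $V$ be the rational span of the vectors of $\Lambda$ with entries in $[-B^+,B^+]$, and let $\Lambda_1=\Lambda\cap V$. Choose a basis of $V$ among these short vectors. By triangularization~\cite[Chapter~I]{Cas59}, the lattice $\Lambda_1$ has a basis whose members are combinations of the chosen vectors with rational coefficients between $0$ and $1$. This gives the required generators.

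If $\Lambda_1=\Lambda$, then \eqref{eq:H} holds. Otherwise $V\neq\Rat^s$, so some $a_j$ has order greater than $B^+$, possibly infinite. Let $\pi\colon H\to G$ be the projection. Its kernel $\Lambda/\Lambda_1$ is torsion-free. Given $\bar b\in H^m$, let $R$ be the set of $B$-forms that vanish at $(\bar e,\bar b)$. Apply Lemma~\ref{lem:generic} in $G$, with $q=1$ and the cyclic subgroup generated by $a_j$. We obtain $\bar b'=\pi(\bar b)+\kappa z$ such that no free form vanishes at $(\bar a,\bar b')$, and $f(\bar a,\bar b')=\pi(f(\bar e,\bar b))$ for each dependent form $f$.

In particular, all forms in $R$ vanish at $(\bar a,\bar b')$. Conversely, let a $B$-form $f$ vanish there. It is dependent, so $\Delta f=\sum_i\lambda_ig_i+f^*$ for a pivot of $R$, and $f^*(\bar a)=0$. The coefficient vector of $f^*$ thus lies in $\Lambda$ and has entries in $[-D,D]$, so it lies in $\Lambda_1$. Hence $f^*(\bar e)=0$ and $\Delta f(\bar e,\bar b)=0$. So $f(\bar e,\bar b)$ is a torsion element of $\ker\pi$, and must be $0$. Therefore $(\bar e,\bar b)$ and $(\bar a,\bar b')$ satisfy the same atoms of $\psi$, which proves \eqref{eq:H}.

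The algorithm guesses generators of $\Lambda_1$ and computes a Smith normal form, with its transformation matrices, in polynomial time~\cite{KB79}. This presents $H$ as a product of $s$ finite or infinite cyclic groups, and each atom becomes a conjunction of linear equations and congruences over $\Z$. The negation of \eqref{eq:H} is then an existential Presburger sentence of polynomial size, and the truth of such sentences is in $\NP$~\cite{BT76}.
\end{proof}

\section{$\TAEXP$- and $\SEXP{k}$-hardness of satisfiability}\label{sec:lower}

In a nontrivial group, a variable $x$ can simulate a Boolean variable through the test $x\neq 0$. Since nontriviality is an existential condition, this gives $\NP$-hardness for $\Sigma_1$ and $\SP$-hardness for $\Sigma_2$. The other lower bounds in Table~\ref{tab:overview} follow from the next theorem, as $\Pi_k\subseteq\Sigma_{k+1}$.

\begin{theorem}\label{thm:lower}
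Over any class of abelian groups that contains all finite cyclic groups, satisfiability is $\TAEXP$-hard, and satisfiability of $\Pi_k$ sentences is $\SEXP{k}$-hard for each $k\geq 2$. Over $\FAb$, satisfiability of $\Sigma_2$ sentences is $\NEXP$-hard.
\end{theorem}

The proof occupies the remainder of the section. We reduce from a game on sets of numbers. We first express the game in a language that has variables for bounded numbers, and then remove these variables. Throughout, $M_j=2^{2^j}$.

\begin{definition}[Set game]
A \emph{set game} is a triple $\mathcal I=(g,k,\Phi)$, where $g,k\geq 1$ are written in unary and $\Phi$ is a Boolean combination of atoms $u\in X_j$ (with $j\in[1,k]$), $u+v=w$, and $u<v$. Here $u,v,w$ are variables from a tuple $\bar u$, or constants among $0,1,M_0,\ldots,M_{g-1}$. Put $A=M_g$. The game is \emph{positive} if
\[
\exists X_1\,\forall X_2\cdots\Qu_kX_k\ \Qu_{k+1}\bar u\ \Phi
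\]
is true, where the quantifiers alternate, the $X_j$ range over the subsets of $[0,A-1]$, and the variables $\bar u$ range over $[0,A-1]$.
\end{definition}

The next lemma is the usual encoding of computation tables.

\begin{lemma}\label{lem:game}
Every problem in $\TAEXP$ reduces in polynomial time to set games with $k\geq 2$. For fixed $k\geq 1$, every problem in $\SEXP{k}$ reduces in polynomial time to set games with this $k$ in which $2^g$ is polynomial in the length of the input.
\end{lemma}
\begin{proof}
Let an ATM with binary branching run on input $w$ in time $T=M_\ell\geq|w|+k$, with at most $k$ phases, the first being existential. In the first case, $\ell$ and $k\geq 2$ can be taken polynomial in $|w|$. In the second, $2^\ell$ can be taken polynomial in $|w|$. Record the choices of phase $j$ in a string $Y_j\in\{0,1\}^T$. Then $w$ is accepted iff
\[
\exists Y_1\,\forall Y_2\cdots\Qu_kY_k\quad\mathcal M\text{ accepts }w\#Y_1\#\cdots\#Y_k,
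\]
where $\mathcal M$ is a fixed deterministic one-tape machine running in polynomial time.

For a suitable constant $c$ and $W=M_{\ell+c}$, the machine $\mathcal M$ halts within $W-1$ steps, and its input and its head stay in the cells $1,\ldots,W-2$ of a tape with cells $0,\ldots,W-1$. Concatenate its first $W$ configurations, repeating the halting one, into a word $\omega(0)\cdots\omega(W^2-1)$ over a fixed alphabet $[1,\gamma]$. Since the border cells stay blank, $\omega$ is determined by its first $W+1$ letters and by a fixed recurrence
\[
\omega(u+W+1)=F(\omega(u),\omega(u+1),\omega(u+2)).
\]
We may assume that $\gamma<W^2$. Put $g=\ell+c+2$, so that $A=W^4$.

Let $Y_j$ be the characteristic string of $X_j\cap[0,T-1]$. The set $X_k$ also proposes a word: for $a\in[1,\gamma]$ and $u<W^2$, we read $aW^2+u\in X_k$ as $\omega(u)=a$. Call the proposal \emph{correct} if each position has exactly one letter, the first $W+1$ letters are those prescribed by $w,Y_1,\ldots,Y_k$, and the recurrence holds. Correctness is expressed by a universal formula of polynomial size. Indeed, all offsets are obtained from $1,T,W,W^2$ by polynomially many additions, and each intermediate value can be named by a universal variable guarded by its defining equation.

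If $k$ is odd, let $\forall\bar u\,\Phi$ say that the proposal is correct and contains no rejecting state. If $k$ is even, let $\exists\bar u\,\Phi$ say that it is incorrect or contains an accepting state. For all $Y_1,\ldots,Y_k$ there is exactly one correct proposal, and it can be made without affecting $Y_k$. So the game is positive iff $w$ is accepted.
\end{proof}

Fix a set game $\mathcal I=(g,k,\Phi)$. Let $\Code(p,i,b)$ be the following relation on natural numbers:
\[
p\text{ is prime},\qquad i<A,\qquad b\leq 1,\qquad p\equiv 4i+2b+1\pmod{4A}.
\]
We say that $p$ has \emph{address} $i$ and \emph{bit} $b$. An odd prime has exactly one address and one bit. By Linnik's theorem~\cite{Lin44}, there is a constant $L$ such that, whenever $d\geq 2$ and $\gcd(a,d)=1$, some prime $p<d^L$ satisfies $p\equiv a\pmod d$. As $4A$ is a power of two, there is $h>g$, with $h-g$ an absolute constant, such that every pair $(i,b)$ is the address and bit of some prime below $M_h$.

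A \emph{two-sorted formula} has group variables and \emph{number variables}, the latter ranging over $[0,M_h-1]$. It may use the number constants $0,1,M_0,\ldots,M_{h-1}$. Besides group equations, it has the \emph{arithmetic atoms} $u=v$, $u<v$, $u+v=w$, and $\Code(u,v,w)$, and the \emph{scalar atoms} $y=u\cdot x$, where $u$ is a number and $x,y$ are group elements. Nested scalar terms are abbreviations. They are unfolded by naming their values with new variables, which may be quantified existentially or universally as needed. Quantifiers of both sorts count in the definition of $\Sigma_k$ and $\Pi_k$.

A prime is \emph{active} in a group if the group has an element of that order. Put
\[
\Act(p,i,b):=\Code(p,i,b)\wedge\exists t\,(t\neq 0\wedge p\cdot t=0),
\]
and let $\alpha$ be the conjunction of the following sentences, in which $t,x,z$ are group variables:
\begin{align*}
\alpha_1&:=\forall i<A\ \exists p,b\ \Act(p,i,b),\\
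\alpha_2&:=\forall i,p,b,p',b'\,\big(\Act(p,i,b)\wedge\Act(p',i,b')\rightarrow p=p'\big),\\
\alpha_3&:=\forall p,i,b,x\,\big(\Code(p,i,b)\rightarrow\exists t,z\,(p\cdot t=0\wedge x=t+p\cdot z)\big),\\
\alpha_4&:=\forall p,i,b,z\,\big(\Code(p,i,b)\wedge p\cdot(p\cdot z)=0\rightarrow p\cdot z=0\big).
\end{align*}
The sentence $\alpha$ has a prenex form in $\Pi_2$.

Let $G\models\alpha$. By $\alpha_1$ and $\alpha_2$, each $i<A$ is the address of exactly one active prime $p_i<M_h$. The group thus encodes the set
\[
X^G=\{i<A\mid p_i\text{ has bit }1\}.
\]
By $\alpha_3$ and $\alpha_4$, we have $G=G[p_i]\oplus p_iG$ for every $i<A$. An element $x\in G$ encodes the set
\[
\setof(x)=\{i<A\mid\text{the projection of $x$ to $G[p_i]$ is nonzero}\}.
\]
Every $X\subseteq[0,A-1]$ is encoded by some element. To see this, choose nonzero elements $t_i\in G[p_i]$. The primes $p_i$ are distinct, so $t_j\in p_iG$ for $j\neq i$, and $\setof(\sum_{i\in X}t_i)=X$.

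Both membership and non-membership in these sets are existential conditions. For $\beta\in\{0,1\}$ and $j\geq 2$, put
\begin{align*}
\In_1^\beta(u)&:=\exists p\ \Act(p,u,\beta),\\
\In_j^1(u)&:=\exists p,b,t,z\,\big(\Act(p,u,b)\wedge p\cdot t=0\wedge x_j=t+p\cdot z\wedge t\neq 0\big),\\
\In_j^0(u)&:=\exists p,b,t,z\,\big(\Act(p,u,b)\wedge p\cdot t=0\wedge x_j=t+p\cdot z\wedge t=0\big).
\end{align*}
Let $X_1=X^G$ and $X_j=\setof(x_j)$ for $j\geq 2$. For $u<A$, the formula $\In_j^1(u)$ holds iff $u\in X_j$, and $\In_j^0(u)$ holds iff $u\notin X_j$.

Push the negations in $\Phi$ to the atoms. If $k$ is even, replace the literals $u\in X_j$ and $u\notin X_j$ by $\In_j^1(u)$ and $\In_j^0(u)$, respectively. If $k$ is odd, replace them by $\neg\In_j^0(u)$ and $\neg\In_j^1(u)$. In the resulting formula $\Phi^*$, all quantifiers can be pulled out as quantifiers of type $\Qu_{k+1}$. For $k\geq 2$, define
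\[
\varphi_{\mathcal I}:=\alpha\ \wedge\ \forall x_2\,\exists x_3\cdots\Qu_kx_k\ \Qu_{k+1}\bar u<A\ \ \Phi^*.
\]
The variables $x_2,\ldots,x_k$ give $k-1$ blocks, and $\bar u$ together with the quantifiers of $\Phi^*$ gives one more. So $\varphi_{\mathcal I}$ has a prenex form in $\Pi_k$.

\begin{proposition}\label{prop:encode}
Let $k\geq 2$. If $\varphi_{\mathcal I}$ has a model, then $\mathcal I$ is positive. If $\mathcal I$ is positive, then $\varphi_{\mathcal I}$ holds in a finite cyclic group of order greater than $M_{h+1}$.
\end{proposition}
\begin{proof}
Since every subset of $[0,A-1]$ is encoded by an element, a model $G$ of $\alpha$ satisfies $\varphi_{\mathcal I}$ iff $X^G$ is a witness for the quantifier $\exists X_1$ in the game. This proves the first claim.

Conversely, let $X_1$ be a witness. For each $i<A$, choose a prime $p_i<M_h$ with address $i$ whose bit is $1$ iff $i\in X_1$. Choose also a prime $p_*>M_{h+1}$, and let $G$ be cyclic of order $p_*\prod_ip_i$. The active primes below $M_h$ are exactly the $p_i$, so $\alpha_1$ and $\alpha_2$ hold and $X^G=X_1$. As the order of $G$ is squarefree, $G=G[p]\oplus pG$ for every prime $p$, so $\alpha_3$ and $\alpha_4$ hold too.
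\end{proof}

For $k=1$ we need a $\Sigma_2$ sentence, so $\alpha_1$ is not available. In a finite group, however, torsion can be forced by a failure of divisibility. Put
\begin{align*}
\alpha_1'&:=\exists x\,\forall i,p,p',z\,\big(\Code(p,i,0)\wedge\Code(p',i,1)\rightarrow x\neq p\cdot(p'\cdot z)\big),\\
\alpha_2'&:=\forall i,p,b,p',b'\,\big(\Act(p,i,b)\wedge\Act(p',i,b')\rightarrow b=b'\big),\\
\varphi'_{\mathcal I}&:=\alpha_1'\wedge\alpha_2'\wedge\forall\bar u<A\ \Phi^*.
\end{align*}
The sentence $\varphi'_{\mathcal I}$ has a prenex form in $\Sigma_2$.

\begin{proposition}\label{prop:encodeone}
Let $k=1$. Then $\mathcal I$ is positive iff $\varphi'_{\mathcal I}$ has a nontrivial finite model.
\end{proposition}
\begin{proof}
Let $G$ be a finite model and let $i<A$. Choose primes $p,p'<M_h$ with address $i$ and bits $0$ and $1$. By $\alpha'_1$, multiplication by $pp'$ is not surjective on $G$. Hence it is not injective, and $p$ or $p'$ is active. By $\alpha'_2$, exactly one of $\In_1^0(i)$ and $\In_1^1(i)$ holds. So the set defined by $\In_1^1$ is a witness for $\exists X_1$.

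Conversely, given a witness $X_1$, consider all odd primes below $M_h$ whose bit is $1$ iff their address lies in $X_1$. Let $G$ be the cyclic group whose order is their product, and let $x$ generate $G$. Then $x\notin pG$ for each of these primes, which gives $\alpha'_1$. The sentence $\alpha'_2$ holds by construction, and $\In_1^1$ and $\In_1^0$ define $X_1$ and its complement. Hence $G\models\varphi'_{\mathcal I}$.
\end{proof}

It remains to eliminate the numbers. We do so in two ways: the first preserves the quantifier prefix, and the second is exponentially more succinct.

\begin{proposition}\label{prop:numbers}
Let $\theta$ be a two-sorted sentence.
\begin{enumerate}
\item If $\theta$ is in $\Sigma_k$ or $\Pi_k$ with $k\geq 2$, one can compute, in time polynomial in $|\theta|$ and $2^h$, an ordinary sentence in the same class whose models are the nontrivial models of $\theta$.
\item One can compute, in time polynomial in $|\theta|$ and $h$, an ordinary sentence whose models are those models of $\theta$ that have an element of order greater than $M_{h+1}$, possibly infinite.
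\end{enumerate}
\end{proposition}
\begin{proof}
(1) Add the conjunct $\exists x\,(x\neq 0)$. Replace each number variable by $2^h$ group variables, read as binary digits, with digit $1$ for a nonzero element. In a nontrivial group, this represents exactly the numbers below $M_h$.

Each arithmetic atom is decidable in time polynomial in $2^h$, using~\cite{AKS04} for primality. So we can construct a Boolean circuit for it in polynomial time. Introduce one group variable per gate. The atom is then equivalent both to ``some consistent assignment to the gates outputs $1$'' and to ``every consistent assignment to the gates outputs $1$''. For a scalar atom $y=u\cdot x$, use Horner's rule. Let $z_0=0$, and let $z_{j+1}$ be $z_j+z_j$ or $z_j+z_j+x$ according to the next digit of $u$, starting from the most significant one. These conditions are quantifier-free and determine all $z_j$, the last of which is $u\cdot x$.

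Thus every arithmetic or scalar literal has both an existential and a universal definition of polynomial size. Push the negations in the matrix of $\theta$ to the atoms, and use the definitions that match the innermost block.

(2) Following Fischer and Rabin~\cite{FR74}, we define formulas $\mu_j(\mathbf v,\mathbf w)$, in which $\mathbf v$ and $\mathbf w$ are pairs of group variables, saying that $\mathbf w=m\mathbf v$ for some $m\in[0,M_j-1]$. Let $\mu_0(\mathbf v,\mathbf w)$ be $\mathbf w=\mathbf 0\vee\mathbf w=\mathbf v$, and let $\mu_{j+1}(\mathbf v,\mathbf w)$ be
\begin{multline*}
\exists\mathbf w_1,\ldots,\mathbf w_4\,\Big(\mathbf w=\mathbf w_2+\mathbf w_3+\mathbf w_4\ \wedge{}\\
\forall\mathbf v',\mathbf w'\,\big((\mathbf v',\mathbf w')\in\{(\mathbf v,\mathbf w_1),(\mathbf w_1,\mathbf w_2),(\mathbf v,\mathbf w_3),(\mathbf v,\mathbf w_4)\}\rightarrow\mu_j(\mathbf v',\mathbf w')\big)\Big).
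\end{multline*}
The numbers $m_1m_2+m_3+m_4$ with all $m_i\in[0,M_j-1]$ are exactly those in $[0,M_j^2-1]$: the largest is $M_j^2-1$, and $aM_j+b=a(M_j-1)+a+b$. So $\mu_j$ has the intended meaning in every group. Its size is polynomial in $j$.

The new sentence asserts that there is an element $e$ that satisfies $\neg\mu_{h+1}((e,0),(-e,0))$ and the translation of $\theta$ described next. The first condition says that $e$ has order greater than $M_{h+1}=M_h^2$, so the map $m\mapsto me$ is injective on $[0,M_h^2]$. We represent the number $m$ by $me$. Accordingly, a number variable $u$ becomes a group variable restricted by $\mu_h((e,0),(u,0))$, and a scalar atom $y=u\cdot x$ becomes $\mu_h((e,x),(u,y))$.

By injectivity, group addition and the scalar atom define the graphs of addition and multiplication on $[0,M_h-1]$. From these graphs and the constants $0$ and $1$, we define the order, primality, and the constants $M_0=1+1$ and $M_{j+1}=M_j\cdot M_j$ below $M_h$, by formulas of polynomial size. Finally, the congruence in $\Code(p,i,b)$ is expressed by $\exists d\,(p=4(Ad+i)+2b+1)$, in which no intermediate result exceeds $p$.
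\end{proof}

We can now assemble the reductions, starting in each case from Lemma~\ref{lem:game}. For a problem in $\TAEXP$, the number $h$ is polynomial in the input, and we apply Propositions~\ref{prop:encode} and~\ref{prop:numbers}(2). For a problem in $\SEXP{k}$ with $k\geq 2$, the number $2^h$ is polynomial, and we apply Propositions~\ref{prop:encode} and~\ref{prop:numbers}(1). In both cases, a positive instance yields a sentence with a finite cyclic model, and a negative one yields a sentence with no abelian model at all. For a problem in $\NEXP$, we apply Propositions~\ref{prop:encodeone} and~\ref{prop:numbers}(1). Theorem~\ref{thm:lower} is proved.

\begin{remark}
By Theorem~\ref{thm:small}, a sentence with a finite model has one of triply exponential order, and one of doubly exponential order if the number of blocks is fixed. Neither bound can be lowered by an exponential. The sentence $\alpha$ has finite models, and each of them has at least $2^A=2^{2^{2^g}}$ elements, because $\setof$ is onto. Proposition~\ref{prop:numbers} turns $\alpha$ into a sentence of size polynomial in $g$, and also into a $\Pi_2$ sentence of size polynomial in $2^g$.
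\end{remark}

\section{Conclusions and future work}

We have shown that the first-order theories of abelian groups and of finite abelian groups are $\TAEXP$-complete, and we have determined the complexity of each of their quantifier alternation fragments. From $\Pi_2$ upwards, these fragments run through the weak exponential hierarchy one level at a time.

Several related questions remain. The reductions for Theorem~\ref{thm:lower} need torsion at many primes together with failures of divisibility. They therefore do not apply to torsion-free groups, to divisible groups, or to $p$-groups for a fixed $p$, and the classification may look different for these classes. We have not considered sentences with a bounded number of variables. Finally, Lemma~\ref{lem:ext} uses little about $\Z$ beyond determinant bounds and the structure of its localizations, so it would be natural to extend the classification to modules over rings of integers of number fields and over $\mathbb F_p[t]$.

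\end{document}
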